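\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}

\title[Failure of the local central limit theorem for progressions]{A short proof of the failure of the local central limit theorem for arithmetic progressions in $\ZZ/n\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkowitz, Sah, and Sawhney proved that the number of $k$-term arithmetic progressions in a random subset of $\ZZ/n\ZZ$ of constant density does not satisfy a local central limit theorem. We give a short, elementary, and self-contained proof of their theorem. We test the count against a single exponential with quadratic phase, which removes the parts of degree one and two from its Fourier expansion. The remaining part is handled by one counting lemma.
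\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A sum of dependent random variables can be Gaussian at the scale of its standard deviation and still be far from Gaussian point by point. Arithmetic progressions in a random set give a natural example. Fix $p\in(0,1)$ and $k\ge3$, and let $S\subseteq\ZZ/n\ZZ$ contain each residue independently with probability $p$. Following \cite{BSS21}, a \emph{progression} is a sequence $(a,a+d,\ldots,a+(k-1)d)$ with $a\in\ZZ/n\ZZ$ and $1\le d\le n/2$. Let $X$ be the number of progressions contained in $S$, and let $\mu$ and $\sigma$ be its mean and standard deviation.

The variable $(X-\mu)/\sigma$ is asymptotically normal. A local central limit theorem would say in addition that $\PP[X=x]=g(x)+o(1/\sigma)$ uniformly over integers $x$, where
\[
g(x)=\frac{1}{\sigma\sqrt{2\pi}}\exp\bigg(-\frac{(x-\mu)^2}{2\sigma^2}\bigg).
\]
Berkowitz, Sah, and Sawhney showed that this is false. In this note we give a short proof of their result.

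\begin{theorem}[{\cite[Theorem~1.1]{BSS21}}]\label{thm:main}
For every $p\in(0,1)$ and $k\ge3$ there is $c=c(k,p)>0$ with the following property. If $n$ is sufficiently large and $\gcd(n,(k-1)!)=1$, then some integer $x$ satisfies
\[
\big|\PP[X=x]-g(x)\big|\ge\frac{c}{\sigma}.
\]
\end{theorem}

\begin{remark}
The proof uses no result from the literature beyond Taylor's theorem and the inequalities of Chebyshev and Cauchy--Schwarz.
\end{remark}

\subsection*{Related Work}

The failure was observed in simulations by Berkowitz (see \cite{BSS21}) and independently by Cai, Chen, Heller, and Tsegaye \cite{CCHT18}, who conjectured it for $k=3$ and attributed it to the dependence of $X$ on $|S|$. The proof in \cite{BSS21} establishes a joint central limit theorem, with a polynomial rate, for $k-1$ homogeneous parts of $X$, using the invariance principle and exchangeable pairs. It then passes to Kolmogorov distance and estimates the probabilities of certain unions of short intervals. Sah and Sawhney \cite{SS22} later built on this central limit theorem to determine the true local behavior of $X$, which is governed by a theta function.

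From \cite{BSS21} we take the $p$-biased expansion and the underlying picture: the parts of degree at most two depend only on $|S|$ and move in steps of order $n$, while the rest is nearly Gaussian on the same scale. The simplification comes from the test function in Section~\ref{sec:failure}, which makes both the joint distribution and the rate unnecessary, and from the short count in Lemma~\ref{lem:count}.

Two other ingredients are standard. Computing moments by exploring connected families of overlapping sets is a classical technique; see Ruci\'nski \cite{R88} for subgraph counts and Barhoumi-Andr\'eani, Koch, and Liu \cite{BKL19} for progressions. (A general normality criterion for multilinear forms, which we do not need, is due to de Jong \cite{dJ90}.) Comparing an integer-valued variable with its translate is the usual way to measure smoothness in local limit theorems; see R\"ollin and Ross \cite{RR15}.

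\subsection*{Outline of Paper}
Section~\ref{sec:expansion} expands $X$ and states the one distributional estimate that we need. Section~\ref{sec:moments} proves that estimate, and Section~\ref{sec:failure} deduces Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains closing remarks.

Throughout, $q=1-p$ and $\ee(z)=\exp(2\pi\mathrm{i}z)$, and $n$ tends to infinity through integers coprime to $(k-1)!$. In particular $n$ is odd. Implied constants may depend on $k$ and $p$, and on any parameter shown as a subscript.

\section{The $p$-biased Expansion and Outline of the Argument}\label{sec:expansion}

For $b\in\ZZ/n\ZZ$ let $\xi_b=\mathbf{1}_{b\in S}-p$, and for $A\subseteq\ZZ/n\ZZ$ let $\xi_A=\prod_{b\in A}\xi_b$. These products are orthogonal and bounded by $1$ in absolute value, and $\EE\xi_A^2=(pq)^{|A|}$. Let $m(A)$ be the number of progressions containing $A$. Since $1,\ldots,k-1$ are invertible modulo $n$, each progression has $k$ distinct terms. Therefore
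\begin{equation}\label{eq:expansion}
X=\sum_{a,d}\prod_{j=0}^{k-1}(p+\xi_{a+jd})=\sum_{|A|\le k}m(A)p^{k-|A|}\xi_A,
\end{equation}
and the term $A=\emptyset$ equals $\mu$. For distinct $b,b'$ we have
\begin{equation}\label{eq:design}
m(\{b\})=\frac{k(n-1)}{2},\qquad m(\{b,b'\})=\binom{k}{2}.
\end{equation}
Indeed, a progression through $b$ is specified by $d$ and the position of $b$. If $b$ and $b'$ are to occupy two given positions $i<j$ in some order, then $(j-i)d=\pm(b-b')$. Exactly one $d\in\{1,\ldots,(n-1)/2\}$ satisfies this, and it determines the order and $a$.

Let $\cH$ be the family of sets $A$ with $|A|\ge3$ and $m(A)>0$. A progression has only $2^k$ subsets, so \eqref{eq:design} gives the following.
\begin{itemize}
\item[($*$)] Two given points lie together in $O(1)$ members of $\cH$, one given point lies in $O(n)$ members, and $|\cH|=O(n^2)$.
\end{itemize}
We measure $X$ in units of its linear coefficient $G$. Define
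\[
G=\frac{k(n-1)}{2}p^{k-1},\qquad
\beta=\frac{k-1}{2p(n-1)},\qquad
w_A=\frac{m(A)p^{k-|A|}}{G}\quad(A\in\cH).
\]
Then $\beta=O(1/n)$, and $w_A=O(1/n)$ because $m(A)\le\binom k2$. By \eqref{eq:expansion} and \eqref{eq:design}, we have $(X-\mu)/G=L+R$, where
\[
L=\sum_b\xi_b=|S|-np,\qquad R=2\beta\sum_{|A|=2}\xi_A+W,\qquad W=\sum_{A\in\cH}w_A\xi_A.
\]
Since $\xi_b^2=pq+(1-2p)\xi_b$, we can also write
\begin{equation}\label{eq:R}
R=\beta\big(L^2-npq-(1-2p)L\big)+W.
\end{equation}

\subsection*{Variances}
Both $R$ and $W$ are sums of $O(n^2)$ orthogonal terms of size $O(1/n)$. Hence
\begin{equation}\label{eq:variances}
\EE L^2=npq,\qquad \EE R^2=O(1),\qquad v:=\EE W^2=O(1),
\end{equation}
and $\sigma^2=G^2(\EE L^2+\EE R^2)=\Theta(n^3)$.

\subsection*{Overview of the Argument}
Put $U=(X-\mu)/G$. The substitution $U\mapsto U-\beta U^2$ cancels the term $\beta L^2$ in \eqref{eq:R}, leaving $|S|+W$ plus a constant and a small error. As $|S|$ is an integer, it disappears when we apply $\ee(\cdot)$. So all we need to know is that $\EE\ee(W)$ stays away from zero.

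\begin{proposition}\label{prop:W}
We have $\EE\ee(W)=\exp(-2\pi^2v)+o(1)$.
\end{proposition}

Translating $X$ by about $G/2$ essentially reverses the sign of $\ee(U-\beta U^2)$. Proposition~\ref{prop:W} then shows that this translation changes the law of $X$ substantially. It hardly changes $g$, because $G=o(\sigma)$.

\section{Computing Moments}\label{sec:moments}

We prove Proposition~\ref{prop:W} by showing that $W$ has asymptotically Gaussian moments.

\begin{definition}
A tuple $(A_1,\ldots,A_r)\in\cH^r$ is \emph{closed} if, for each $j$, every point of $A_j$ lies in some $A_i$ with $i\ne j$. Its \emph{components} are those of the graph on $\{1,\ldots,r\}$ that joins $i$ and $j$ when $A_i\cap A_j\ne\emptyset$. The tuple is \emph{connected} if it has one component.
\end{definition}

\begin{lemma}\label{lem:count}
For each $r\ge3$, there are $O_r(n^{r-1})$ closed connected tuples in $\cH^r$.
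\end{lemma}

\begin{proof}
Take such a tuple. By connectivity we can reorder it so that every set after the first meets an earlier one, and we may begin with any two entries that intersect. Call an index $j$ \emph{pinned} if $A_j$ has at least two points in $A_1\cup\cdots\cup A_{j-1}$. The index $r$ is always pinned, since the tuple is closed. We can arrange for a second pinned index as follows.
\begin{itemize}
\item If some two entries share at least two points, begin with them. Then the index $2$ is pinned.
\item Otherwise, at most one point of $A_{r-1}$ lies in $A_r$. Its other points lie in earlier sets, and there are at least two of them because $|A_{r-1}|\ge3$. So the index $r-1$ is pinned.
\end{itemize}
Now fix the reordering and the two pinned indices, in one of $O_r(1)$ ways, and choose the sets in turn. The sets already chosen cover at most $kr$ points. By ($*$), there are $O(n^2)$ choices for $A_1$, then $O_r(1)$ choices at each of the two pinned indices and $O_r(n)$ choices at each of the other $r-3$ indices. The product is $O_r(n^{r-1})$.
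\end{proof}

\begin{lemma}\label{lem:moments}
Let $Z$ be normal with mean $0$ and variance $v$. For each $r\ge1$ we have $\EE W^r=\EE Z^r+O_r(1/n)$.
\end{lemma}

\begin{proof}
Expand
\[
\EE W^r=\sum_{(A_1,\ldots,A_r)\in\cH^r}w_{A_1}\cdots w_{A_r}\,\EE[\xi_{A_1}\cdots\xi_{A_r}].
\]
Each term is $O_r(n^{-r})$. It vanishes unless the tuple is closed, because the $\xi_b$ are independent with mean zero. The components of a closed tuple are themselves closed. Thus none has size one, and a component of size two consists of two copies of one set, for which there are $O(n^2)$ choices. By Lemma~\ref{lem:count}, only $O_r(n^{r-1})$ closed tuples have a component of size at least three, and together they contribute $O_r(1/n)$. This settles the case of odd $r$.

For $r=2s$, each remaining tuple is given by one of the $(2s-1)!!$ perfect matchings of $\{1,\ldots,2s\}$ and an assignment of pairwise disjoint sets to its edges. These tuples contribute
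\[
(2s-1)!!\sum_{\substack{B_1,\ldots,B_s\in\cH\\ \text{pairwise disjoint}}}\ \prod_{j=1}^s w_{B_j}^2(pq)^{|B_j|}.
\]
By ($*$), dropping disjointness adds $O_s(n^{2s-1})$ terms of size $O_s(n^{-2s})$. The expression then becomes $(2s-1)!!\,v^s=\EE Z^{2s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Fix $s\ge1$. For real $z$, the function $\ee(z)$ differs from its Taylor polynomial of degree $2s-1$ by at most $(2\pi z)^{2s}/(2s)!$. Lemma~\ref{lem:moments} therefore gives
\[
|\EE\ee(W)-\EE\ee(Z)|\le\frac{2(2\pi)^{2s}\,\EE Z^{2s}}{(2s)!}+O_s(1/n)=\frac{2(2\pi^2v)^s}{s!}+O_s(1/n).
\]
Recall that $v$ is bounded and that $\EE\ee(Z)=\exp(-2\pi^2v)$. Letting $n\to\infty$ and then $s\to\infty$ completes the proof.
\end{proof}

\section{Failure of the Local Central Limit Theorem}\label{sec:failure}

Our test function is
\[
F(x)=\ee\bigg(\frac{x-\mu}{G}-\beta\Big(\frac{x-\mu}{G}\Big)^2\bigg).
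\]

\begin{lemma}\label{lem:test}
Let $\gamma=-np-\beta npq$. Uniformly for $0\le h\le G$,
\[
\EE F(X+h)=\ee(\gamma+h/G)\,\EE\ee(W)+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $t=h/G\in[0,1]$, so that $(X+h-\mu)/G=L+R+t$. By \eqref{eq:R} and $L=|S|-np$, we have the identity
\[
(L+R+t)-\beta(L+R+t)^2=|S|+\gamma+t+W-\beta D,
\]
where
\[
D=(1-2p)L+2L(R+t)+(R+t)^2.
\]
Cauchy--Schwarz and \eqref{eq:variances} give $\EE|D|=O(n^{1/2})$, so $\EE|\beta D|=O(n^{-1/2})$. The lemma follows because $\ee(|S|)=1$ and $|\ee(z)-\ee(z')|\le2\pi|z-z'|$ for real $z,z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lfloor G/2\rfloor$, so that $\ee(h/G)=-1+o(1)$. Since $|F|=1$, Lemma~\ref{lem:test} and Proposition~\ref{prop:W} give
\begin{equation}\label{eq:shift}
\sum_{x\in\ZZ}\big|\PP[X=x]-\PP[X=x-h]\big|\ge\big|\EE F(X)-\EE F(X+h)\big|=2\exp(-2\pi^2v)+o(1).
\end{equation}
As $v$ is bounded, there is $\delta=\delta(k,p)>0$ such that the sum is at least $2\delta$ for all large $n$.

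Fix $K>1$ with $2/(K-1)^2\le\delta$. For large $n$ we have $h\le\sigma$. If $|x-\mu|>K\sigma$, then both $x$ and $x-h$ are farther than $(K-1)\sigma$ from $\mu$. By Chebyshev's inequality, such $x$ contribute at most $\delta$ to the sum in \eqref{eq:shift}. At most $3K\sigma$ integers remain, so one of them satisfies
\[
\big|\PP[X=x]-\PP[X=x-h]\big|\ge\frac{\delta}{3K\sigma}.
\]
On the other hand, $|g'|\le\sigma^{-2}$ everywhere, so $|g(x)-g(x-h)|\le h/\sigma^2=o(1/\sigma)$. By the triangle inequality, for all large $n$ at least one $y\in\{x,x-h\}$ satisfies
\[
\big|\PP[X=y]-g(y)\big|\ge\frac{\delta}{7K\sigma}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The arithmetic of $\ZZ/n\ZZ$ entered only through the fact that the progressions are $k$-element sets which cover every pair of points the same bounded number of times. The same proof therefore applies to the number of blocks of a $2$-$(n,k,\lambda)$ design that lie in $S$, for any fixed $k\ge3$ and $\lambda\ge1$. When $\gcd(n,(k-1)!)>1$, pairs are no longer covered equally often, and the part of degree two is not a function of $|S|$. Theorem~\ref{thm:main} is expected to persist in that case \cite{BSS21}, but we do not treat it here.

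\subsection*{An explicit constant}
Inequality \eqref{eq:shift} says that the total variation distance between $X$ and $X+\lfloor G/2\rfloor$ is at least $\exp(-2\pi^2v)-o(1)$. For $k=3$, a member of $\cH$ has $m(A)=1$ unless it is a coset of a subgroup of order three. Hence $v=\binom n2(pq)^3/G^2+o(1)$, which tends to $2q^3/(9p)$. At $p=1/2$ this equals $1/18$, in agreement with the computation at the end of \cite{BSS21}, and the distance is at least $\exp(-\pi^2/9)-o(1)\approx0.33$.

\end{document}
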